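\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dlim}{dlim}
\DeclareMathOperator{\dcolim}{dcolim}

\title{Uniqueness of dagger limits via commuting idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Heunen and Karvonen that the comparison map
between two dagger limits is unitary. It rests on a two-line calculation with commuting
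idempotents, valid in any category. The same calculation has further consequences:
adjointable transformations induce the same map on dagger limits as on the corresponding
colimits; dagger limits of adjointable bifunctors commute with dagger limits and dagger
colimits; uniqueness of ambilimits can be proved without daggers.
\end{abstract}

\section{Introduction}

This note revisits the central theorem about limits in Karvonen's thesis
\cite[Theorem~4.3.1]{thesis}, obtained jointly with Heunen~\cite{limits}. Two limits of
one diagram are related by a canonical isomorphism $f\colon L\to M$. In a dagger category
there are then two ways back from $M$ to $L$, namely $f^{-1}$ and $f^\dagger$. The theorem
says that they agree when $L$ and $M$ are dagger limits. Our proof starts from the
observation that
\[
  f^\dagger q_A=p_Af^{-1},
\]
where $p_A$ and $q_A$ are the projections that the two cones induce on $L$ and $M$. It
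turns out that any two morphisms related in this way are equal.

Section~\ref{sec:daglims} recalls the definitions, and Section~\ref{sec:unitarity} proves
the theorem, with no restriction on the diagram or the category. The remaining sections
are applications. Section~\ref{sec:commutativity} shortens the proofs of two commutativity
theorems from~\cite{thesis}, and Section~\ref{sec:ambilimits} treats limit-colimit
coincidences in ordinary categories.

Before starting, we compare with earlier work. The only previous proof of the general
theorem that we know of is that of~\cite{limits,thesis}. Writing $l_A$ and $m_A$ for the two
cones, it first shows that unitarity is equivalent to the equations
$l_Bl_A^\dagger=m_Bm_A^\dagger$ \cite[Theorem~4.3.6]{thesis}. These are an instance of
\cite[Lemma~4.3.7]{thesis}, whose proof takes three diagram chases: one to reduce to a
weakly initial class, one for the case $A=B$, and one with six regions for general $A$ and
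$B$. The outcome is then combined with two variants of itself and with the fact that
$l_Bl_A^\dagger$ is a partial isometry. We keep from that proof the idea of testing an
equation against a limit cone on one side and a colimit cocone on the other. The steps just
listed are replaced by Lemma~\ref{lem:main}. Nothing is lost, as the general form of
\cite[Lemma~4.3.7]{thesis} follows just as quickly (Corollary~\ref{cor:maps}).

Short arguments were known in special situations. Vicary's earlier notion of dagger
limit~\cite{vicary} is normalized by a finite sum of morphisms, and uniqueness follows
using that sum; see Remark~\ref{rem:sums}. Karvonen~\cite{biproducts} handles biproducts by
passing to a subcategory with zero morphisms. Neither sums nor zero morphisms are available
in general. Our way of absorbing an idempotent after commuting it past another is familiar
from the theory of inverse semigroups~\cite{lawson}.

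\section{Dagger limits}\label{sec:daglims}

We follow the terminology of~\cite{thesis}. A \emph{dagger category} assigns to each
morphism $f\colon A\to B$ a morphism $f^\dagger\colon B\to A$, in such a way that
$\id^\dagger=\id$, $(gf)^\dagger=f^\dagger g^\dagger$ and $f^{\dagger\dagger}=f$. A morphism
$f$ is \emph{unitary} if $f^\dagger$ is its inverse, and a \emph{partial isometry} if
$ff^\dagger f=f$. In the latter case $f^\dagger f$ is a \emph{projection}, that is, an
idempotent equal to its own dagger.

\begin{definition}[\cite{limits,thesis}]\label{def:daglim}
Let $D\colon\cat{J}\to\cat{C}$ be a diagram in a dagger category. Let $\Omega$ be a
\emph{weakly initial} class of objects of $\cat{J}$, meaning that each object of $\cat{J}$
receives a morphism from a member of $\Omega$. A limit cone $l_A\colon L\to D(A)$ is a
\emph{dagger limit of $(D,\Omega)$} when it satisfies:
\begin{description}
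  \item[normalization] $l_Al_A^\dagger l_A=l_A$ for all $A\in\Omega$;
  \item[independence] the morphisms $p_A=l_A^\dagger l_A$ for $A\in\Omega$ commute
  pairwise.
\end{description}
We then write $L=\dlim^\Omega D$.
\end{definition}

\begin{remark}\label{rem:cancel}
The projections $(p_A)_{A\in\Omega}$ of a dagger limit are jointly monic. Indeed, suppose
that $p_Ax=p_Ay$ for all $A\in\Omega$. Postcomposing with $l_A$ gives $l_Ax=l_Ay$ for
$A\in\Omega$. Every other leg factors through one of these by weak initiality, so $x=y$
because $L$ is a limit. Taking daggers shows that the $p_A$ are also jointly epic.
\end{remark}

\section{Uniqueness up to unitary isomorphism}\label{sec:unitarity}

\begin{theorem}[{\cite[Theorem~4.3.1]{thesis}}]\label{thm:unique}
Suppose that $l_A\colon L\to D(A)$ is a dagger limit of $(D,\Omega)$, that
$m_A\colon M\to D(A)$ is any limit of $D$, and that $f\colon L\to M$ is the isomorphism with
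$m_Af=l_A$ for all $A$. Then $f$ is unitary if and only if $M$ is a dagger limit of
$(D,\Omega)$.
\end{theorem}

All of the work is done by the next lemma, which involves neither daggers nor limits.

\begin{lemma}\label{lem:main}
In any category, let $(p_A)_{A\in\Omega}$ be a jointly monic family of commuting idempotents
on $L$, and let $(q_A)_{A\in\Omega}$ be a jointly epic family of commuting idempotents on
$M$. If $x,y\colon M\to L$ satisfy $xq_A=p_Ay$ for all $A\in\Omega$, then $x=y$.
\end{lemma}
\begin{proof}
For $A,B\in\Omega$ we have
\[
  p_Axq_B=p_Ap_By=p_Bp_Ay=p_Bxq_A.
\]
The last term is unchanged by precomposition with $q_A$, hence so is the first. Therefore
\[
  p_Axq_B=p_Axq_Bq_A=p_Axq_Aq_B=p_Ap_Ayq_B=p_Ayq_B.
\]
Now cancel the jointly epic $q_B$, and then the jointly monic $p_A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
For $A\in\Omega$ put $p_A=l_A^\dagger l_A$ and $q_A=m_A^\dagger m_A$. Since $m_Af=l_A$,
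\[
  f^\dagger q_A=l_A^\dagger m_A=p_Af^{-1}.
\]
If $M$ is a dagger limit, Remark~\ref{rem:cancel} and Lemma~\ref{lem:main} give
$f^\dagger=f^{-1}$.

Conversely, if $f$ is unitary, then $m_A=l_Af^\dagger$ and $q_A=fp_Af^\dagger$. Hence the
$q_A$ commute, and $m_Aq_A=l_Ap_Af^\dagger=m_A$.
\end{proof}

\begin{remark}\label{rem:sums}
Suppose that the category is enriched in commutative monoids, that $\Omega$ is finite, and
that $\sum p_A=\id_L$ and $\sum q_A=\id_M$, as in~\cite{vicary}. Then the conclusion of
Lemma~\ref{lem:main} is simply $x=\sum xq_A=\sum p_Ay=y$. Thus the lemma lets commuting
idempotents stand in for a resolution of the identity.
\end{remark}

The proof of the theorem is now complete. The rest of the theory in~\cite{thesis} uses a
more general statement, about two different diagrams, and this has the same proof. A natural
transformation $\sigma\colon D\Rightarrow E$ is \emph{adjointable} if the morphisms
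$\sigma_A^\dagger$ form a natural transformation $\sigma^\dagger\colon E\Rightarrow D$.

\begin{corollary}[{\cite[Lemma~4.3.7, Corollary~4.3.8]{thesis}}]\label{cor:maps}
Let $(L,l_A)$ and $(M,m_A)$ be dagger limits of $(D,\Omega)$ and $(E,\Omega)$, and let
$\sigma\colon D\Rightarrow E$ be adjointable. Define $f\colon L\to M$ and $g\colon M\to L$ by
$m_Af=\sigma_Al_A$ and $l_Ag=\sigma_A^\dagger m_A$. Then $f^\dagger=g$. Consequently, for all
objects $A$ and $B$ of $\cat{J}$,
\[
  fl_A^\dagger=m_A^\dagger\sigma_A
  \qquad\text{and}\qquad
  \sigma_Bl_Bl_A^\dagger=m_Bm_A^\dagger\sigma_A.
\]
\end{corollary}
\begin{proof}
With $p_A$ and $q_A$ as before, $f^\dagger q_A=l_A^\dagger\sigma_A^\dagger m_A=p_Ag$, so
$f^\dagger=g$ by Remark~\ref{rem:cancel} and Lemma~\ref{lem:main}. The first displayed
equation is then the dagger of the equation defining $g$. Postcomposing it with $m_B$ gives
the second.
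\end{proof}

\section{Commutativity of limits and colimits}\label{sec:commutativity}

A bifunctor $D\colon\cat{J}\times\cat{K}\to\cat{C}$ is \emph{adjointable} if
\begin{equation}\label{eq:adjointable}
  D(u,k)\,D(j,v)^\dagger=D(j',v)^\dagger\,D(u,k')
\end{equation}
for all $u\colon j\to j'$ and $v\colon k\to k'$. This says that each $D(-,v)$ is adjointable,
or equivalently, by taking daggers, that each $D(u,-)$ is. In~\cite{thesis}, independence in
the next theorem is checked by a diagram with fourteen regions. We avoid this by lifting the
projections of the inner limits to the outer one.

\begin{theorem}[{\cite[Theorem~4.8.3]{thesis}}]\label{thm:limlim}
Let $\cat{C}$ have all dagger limits of shapes $(\cat{J},\Omega)$ and $(\cat{K},\Psi)$, and
let $D\colon\cat{J}\times\cat{K}\to\cat{C}$ be adjointable. Then each of
$\dlim^\Psi_k\dlim^\Omega_jD(j,k)$ and $\dlim^\Omega_j\dlim^\Psi_kD(j,k)$ is a dagger limit of
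$(D,\Omega\times\Psi)$, so the canonical isomorphism between them is unitary.
\end{theorem}
\begin{proof}
By symmetry and Theorem~\ref{thm:unique}, we need only treat the first. Let
$l_{jk}\colon L(k)\to D(j,k)$ be the inner dagger limits and $n_k\colon X\to L(k)$ the outer
one. Cones over $D$ correspond bijectively to cones over $L$, so $x_{jk}=l_{jk}n_k$ is a limit
cone for $D$. For $v\colon k\to k'$, the definition of $L(v)$ and Corollary~\ref{cor:maps}
give
\begin{equation}\label{eq:legs}
  l_{jk'}L(v)=D(j,v)\,l_{jk},
  \qquad
  L(v)\,l_{jk}^\dagger=l_{jk'}^\dagger D(j,v).
\end{equation}
Hence, for $j\in\Omega$, the projections $p_{jk}=l_{jk}^\dagger l_{jk}$ form a natural
transformation $L\Rightarrow L$, which is adjointable because it is its own dagger. By
Corollary~\ref{cor:maps}, the induced map $P_j\colon X\to X$ satisfies both
$n_kP_j=p_{jk}n_k$ and $P_jn_k^\dagger=n_k^\dagger p_{jk}$. Writing $Q_k=n_k^\dagger n_k$ for
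$k\in\Psi$, we obtain
\[
  x_{jk}^\dagger x_{jk}=n_k^\dagger p_{jk}n_k=Q_kP_j=P_jQ_k.
\]
The $Q_k$ commute with one another by assumption, and the $P_j$ do so because they are
induced by commuting transformations. This proves independence. Normalization holds because
$x_{jk}Q_kP_j=l_{jk}n_kP_j=l_{jk}p_{jk}n_k=x_{jk}$.
\end{proof}

It is conjectured in \cite[Section~4.8]{thesis} that adjointability can be omitted from this
theorem. For the statement as it stands, that is not so.

\begin{example}
Let $\cat{C}$ be the one-object dagger category of those relations on $\{1,2\}$ that are
either the identity or of the form $S\times T$, with converse as dagger. Every morphism is a
partial isometry, and only the identity is invertible. Take $\cat{J}=\cat{K}=(0\to1)$ and
$\Omega=\Psi=\{0,1\}$. A diagram of this shape is a relation $R$, and it has the dagger limit
$(\id,R)$.

Let $D$ be the commuting square whose sides out of $(0,0)$ are the projections
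$p=\{1\}\times\{1\}$ and $q=\{1,2\}\times\{1,2\}$, and whose other two sides are empty. As
$(0,0)$ is initial, the only limit cone of $D$ has legs $\id,p,q,\emptyset$. Since $pq\neq qp$,
there is no dagger limit of $(D,\Omega\times\Psi)$. The two iterated limits do coincide here,
so the example does not decide whether they are always unitarily isomorphic.
\end{example}

We turn to colimits. For a diagram $F\colon\cat{K}\to\cat{C}$, write
$F^\dagger\colon\cat{K}\op\to\cat{C}$ for $v\mapsto F(v)^\dagger$. Given $\Psi$ weakly initial
in $\cat{K}\op$, a \emph{dagger colimit} $\dcolim^\Psi F$ is a cocone whose daggers form a
dagger limit of $(F^\dagger,\Psi)$. An adjointable $\sigma\colon F\Rightarrow G$ is also an
adjointable transformation $F^\dagger\Rightarrow G^\dagger$, and by Corollary~\ref{cor:maps}
the map of limits it induces is the map of colimits. In other words, if $i_k$ and $c_k$ are
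dagger colimit cocones of $(F,\Psi)$ and $(G,\Psi)$, then
\begin{equation}\label{eq:dual}
  fi_k=c_k\sigma_k\ \text{ for all }k
  \qquad\Longrightarrow\qquad
  c_k^\dagger f=\sigma_ki_k^\dagger\ \text{ for all }k.
\end{equation}

\begin{theorem}[{\cite[Theorem~4.8.5]{thesis}}]
Let $\cat{C}$ have all dagger limits of shape $(\cat{J},\Omega)$ and all dagger colimits of
shape $(\cat{K},\Psi)$. For adjointable $D\colon\cat{J}\times\cat{K}\to\cat{C}$, the canonical
map
\[
  \tau\colon\dcolim^\Psi_k\dlim^\Omega_jD(j,k)\to\dlim^\Omega_j\dcolim^\Psi_kD(j,k)
\]
is unitary.
\end{theorem}
\begin{proof}
Write $l_{jk}\colon L(k)\to D(j,k)$ and $i_k\colon L(k)\to X$ for the structure maps of the
domain, and $c_{jk}\colon D(j,k)\to C(j)$ and $r_j\colon Y\to C(j)$ for those of the codomain.
Then $\tau\colon X\to Y$ is defined by $r_j\tau i_k=c_{jk}l_{jk}$.

By~\eqref{eq:adjointable}, replacing each $D(j,v)$ with its dagger gives an adjointable
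bifunctor $\hat D\colon\cat{J}\times\cat{K}\op\to\cat{C}$. The map of limits induced by
$\hat D(-,v)$ is $L(v)^\dagger$ by Corollary~\ref{cor:maps}, and the one induced by
$\hat D(u,-)$ is $C(u)$ by~\eqref{eq:dual}. So $X$ and $Y$ are the two iterated dagger limits
of $\hat D$. By Theorem~\ref{thm:limlim} they are dagger limits of $(\hat D,\Omega\times\Psi)$,
with cones $l_{jk}i_k^\dagger$ and $c_{jk}^\dagger r_j$.

For fixed $j$, the maps $l_{jk}$ form an adjointable transformation $L\Rightarrow D(j,-)$
by~\eqref{eq:legs}. Applying~\eqref{eq:dual} to $f=r_j\tau$ gives
$c_{jk}^\dagger r_j\tau=l_{jk}i_k^\dagger$. Thus $\tau$ is the map of cones, and it is unitary
by Theorem~\ref{thm:unique}.
\end{proof}

\section{Ambilimits}\label{sec:ambilimits}

Finally, let $\cat{C}$ be an ordinary category. In~\cite{thesis} the theorem below is deduced
from Theorem~\ref{thm:unique} by passing to a cofree dagger category, and the question is
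raised whether a direct proof exists. Lemma~\ref{lem:main} provides one.

\begin{definition}[{\cite[Definition~5.1.1]{thesis}}]
Let $D_1\colon\cat{J}\to\cat{C}$ and $D_2\colon\cat{J}\op\to\cat{C}$ agree on objects. An
\emph{ambilimit} of $(D_1,D_2)$ is an object $L$ with a limit cone $l_A\colon L\to D_1(A)$ and
a colimit cocone $i_A\colon D_2(A)\to L$, such that $l_Ai_Al_A=l_A$ and $i_Al_Ai_A=i_A$ for all
$A$, and the idempotents $i_Al_A$ commute pairwise.
\end{definition}

\begin{theorem}[{\cite[Theorem~5.1.2]{thesis}}]
For ambilimits $(L,l_A,i_A)$ and $(M,m_A,j_A)$ of $(D_1,D_2)$, the isomorphism of colimits
$x\colon M\to L$ equals the isomorphism of limits $y\colon M\to L$.
\end{theorem}
\begin{proof}
The idempotents $p_A=i_Al_A$ are jointly monic because $l_Ap_A=l_A$, and the idempotents
$q_A=j_Am_A$ are jointly epic because $q_Aj_A=j_A$. From $xj_A=i_A$ and $l_Ay=m_A$ we get
$xq_A=i_Am_A=p_Ay$, so $x=y$ by Lemma~\ref{lem:main}.
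\end{proof}

\end{document}
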